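# The maximal number of weak basis texture zeros in quark mass matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three generations, Weak Basis transformations are held to produce no more than three texture zeros in Hermitian quark mass matrices. This is the number obtained by diagonalizing one matrix, and for $n$ generations it becomes $n(n-1)/2$. We prove that this count is optimal for $n\le4$ and fails for every $n\ge5$. In particular, an explicit five generation texture with eleven zeros can be reached for all masses and mixings. For $n\geq5$ the maximal excess over $n(n-1)/2$ lies between $n/600$ and $n-2$. For complex symmetric mass matrices there is no excess for any $n$.

---

A texture zero says something about flavor only if it is not an artifact of the basis. Branco, Emmanuel-Costa and González Felipe [1] showed that Weak Basis (WB) transformations can always produce three zeros in Hermitian quark mass matrices, and three is regarded as the limit [2]. Giraldo [3] constructed textures with four and five zeros from the measured masses and mixings. Sharma, Fakay, Ahuja and Gupta [4] disputed these fits and reasserted the limit of three. The reply [5] traced the numerical disagreement to phase conventions and accepted the limit. Our subject is this limit, and we do not reopen the fits.

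Diagonalizing $M_u$ already gives three zeros, or
$$N=n(n-1)/2$$
zeros for $n$ generations. One may therefore expect $N$ to be the maximum in general. It is the maximum in the related problem of one traceless complex matrix under unitary similarity, studied by An and Đoković [6]. The non-Hermitian three generation problem is treated in [7]. To our knowledge, no Hermitian WB with more than $N$ zeros has been found for any $n$.

As usual, we count zeros on and above the diagonal. We call a texture a *WB texture* if, for all masses and every $V\in U(n)$, it contains a pair
$$M_u=U_u\,{\rm diag}(\pm m^u_k)\,U_u^\dagger,\qquad M_d=U_d\,{\rm diag}(\pm m^d_k)\,U_d^\dagger,\qquad U_u^\dagger U_d=V .\tag{1}$$
The signs may depend on the data, as in [1,2], since they are changed by rephasing right-handed fields. Let $Z(n)$ be the largest number of zeros in a WB texture. We shall prove
$$Z(n)=N\qquad(2\le n\le4),\tag{2}$$
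$$N+\lceil n/600\rceil\ \le\ Z(n)\ \le\ N+n-2\qquad(n\ge5).\tag{3}$$
For complex symmetric matrices, $M_q=U_q\,{\rm diag}(m^q_k)\,U_q^T$, the corresponding maximum is
$$Z_{\rm sym}(n)=N\qquad\text{for all }n.\tag{4}$$
The case $n=3$ of (2) is the limit quoted above.

Two observations will be used repeatedly. First, the data that a texture can accommodate form a closed set, because $U(n)$ is compact and there are finitely many signs. Constructions therefore need only be made for a dense set of data.

Second, write $A=M_u$ and $B=M_d$, and let ${\rm tr}_L$ denote the trace of the compression to a subspace $L$. If $L$ is a plane with
$${\rm tr}_LA={\rm tr}_LB=0,\tag{5}$$
then $L$ has an orthonormal basis in which all four diagonal entries vanish. Indeed, the compressions are $\vec a\cdot\vec\sigma$ and $\vec b\cdot\vec\sigma$, and one takes the eigenbasis of $\vec c\cdot\vec\sigma$ with $\vec c\perp\vec a,\vec b$.

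We first show that, for every $n\ge5$, the following is a WB texture:
$$A_{1k}=0\ \ (k\ge3),\qquad A_{jk}=0\ \ (2\le j\le n-4,\ k\ge j+3),\qquad B_{1k}=B_{2k}=0\ \ (k\ge4),\tag{6}$$
$$A_{n-1,n-1}=A_{nn}=B_{n-1,n-1}=B_{nn}=0.\tag{7}$$
Equation (6) contains $(n-2)+[\tfrac12(n-3)(n-4)-1]+2(n-3)=N-3$ zeros, so the total is $N+1$. For five generations the texture reads
$$M_u=\begin{pmatrix}*&*&0&0&0\\ *&*&*&*&*\\ 0&*&*&*&*\\ 0&*&*&0&*\\ 0&*&*&*&0\end{pmatrix},\qquad
M_d=\begin{pmatrix}*&*&*&0&0\\ *&*&*&0&0\\ *&*&*&*&*\\ 0&0&*&0&*\\ 0&0&*&*&0\end{pmatrix}.\tag{8}$$

Call a plane $X\subset\mathbb C^n$ *admissible* if it contains nonzero vectors $p,q$ with $Ap,Bq\in X$. For such a plane put
$$S_2=X,\qquad S_3=X+BX,\qquad S_{j+2}=S_{j+1}+AS_j\quad(j\ge2),\qquad L=S_{n-2}^\perp .$$
Each step adds at most one dimension. Suppose that $\dim S_j=j$ for $j\le n-2$. Choose an orthonormal basis with $e_1\propto p$ and with $e_1,\dots,e_j$ spanning $S_j$. It has the zeros (6), whichever basis is used in $L$. By (5), it remains to find signs and an admissible plane for which
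$$F={\rm tr}_LA+i\,{\rm tr}_LB$$
vanishes. The use of such flags and of a determinantal variety is in the spirit of Pati's work on tridiagonalization [8].

To produce admissible planes, define for $\zeta\in\mathbb{CP}^3$
$$K(\zeta)=\zeta_0BA+\zeta_1B+\zeta_2A+\zeta_3,\qquad K'(\zeta)=\zeta_0AB+\zeta_1B+\zeta_2A+\zeta_3 .$$
For $\zeta=(1,-\alpha,-\beta,\alpha\beta-\kappa)$ these are $(B-\beta)(A-\alpha)-\kappa$ and $(A-\alpha)(B-\beta)-\kappa$. Denote the eigenvectors of $A,B$ by $u_k,v_l$ and the signed eigenvalues by $\lambda_k,\mu_l$. We may assume the following for all choices of signs:

(i) the masses in each sector are distinct and nonzero, and no entry of $V$ vanishes;

(ii) $K(\zeta)$ and $K'(\zeta)$ have corank at most one for every $\zeta$;

(iii) $\dim S_j=j$ for $j\le n-2$ and every admissible $X$.

To justify (ii) and (iii), we count complex dimensions with $A,B$ arbitrary complex matrices. If $\zeta_0=0$, corank two imposes four conditions, while $\zeta$ has two parameters. If $\zeta_0=1$ and $\kappa\ne0$, a plane in $\ker K$ has $2n-4$ parameters and prescribes $B$ on its image under $A-\alpha$, which is $2n$ conditions. This leaves four conditions against three parameters. If $\kappa=0$, corank two for a Hermitian pair requires $\alpha=\lambda_k$, $\beta=\mu_l$ and $v_l\perp u_k$, contrary to (i). The same holds for $K'$.

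For (iii), let the first failure be $S_j=S_{j-1}$. The flag $\mathbb Cp\subset S_2\subset\dots\subset S_{j-1}$ has $\sum_{i=1}^{j-1}(n-i)$ parameters. The number of linear conditions it imposes on $(A,B)$ is $3(n-2)$ if $j=3$, and otherwise
$$(n-2)+2(n-3)+\sum_{i=4}^{j-1}(n-i)+(n-j+1).$$
In both cases the conditions outnumber the parameters by at least $n-j-1\ge1$.

The exceptional pairs thus lie in a complex hypersurface, which meets the Hermitian pairs in a null set. Reversing signs of eigenvalues is a local diffeomorphism on the pairs obeying (i), so almost all data satisfy (i)–(iii).

Now consider the surface $\Sigma=\{\det K(\zeta)=0\}\subset\mathbb{CP}^3$. The point $(0,0,0,1)$ is not on $\Sigma$, but it lies on the plane $\zeta_0=0$ and on the irreducible quadric $\zeta_0\zeta_3=\zeta_1\zeta_2$. Neither is therefore a component of $\Sigma$, and the points with $\zeta_0\neq0$, $\kappa\ne0$ are dense in $\Sigma$.

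At such a point take $p\in\ker K$ and $q=(A-\alpha)p$. Then $(B-\beta)q=\kappa p$ and $q\in\ker K'$. By (ii), the lines $\mathbb Cp=\ker K$ and $\mathbb Cq=\ker K'$ are defined and continuous on all of $\Sigma$. The space
$$X(\zeta)={\rm span}(p,Ap,q,Bq)$$
has dimension at most two on a dense set, hence everywhere. It has dimension at least two because $A$ and $B$ share no eigenvector. So $X(\zeta)$ is a continuous family of admissible planes, and by (iii) $F$ is continuous on $\Sigma$.

We also need that every surface in $\mathbb{CP}^3$, singular or not, is connected and simply connected. This is the Lefschetz hyperplane theorem [9], applied to a Veronese embedding of $\mathbb{CP}^3$.

Surfaces belonging to different signs are related through the lines
$$\Lambda_k:\ K=(cB+c')(A-\lambda_k),\qquad \Lambda'_l:\ K=(B-\mu_l)(cA+c'),\qquad (c:c')\in\mathbb{CP}^1,$$
which lie on $\Sigma$. On $\Lambda_k$ one has $p=u_k$, and $q$ is fixed by $(cB+c')q\in\mathbb Cu_k$. Hence $X$, as a function of $(c:c')$, does not depend on the eigenvalues of $A$. Reversing $\lambda_k$ changes $A$ by a multiple of $u_ku_k^\dagger$, and $u_k\in X$. This changes neither the spaces $S_j$ nor the compression of $A$ to $L$.

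Thus *$F$ along $\Lambda_k$ is unchanged when $\lambda_k$ is reversed*. In the same way, $F$ along $\Lambda'_l$ is unchanged when $\mu_l$ is reversed. The two lines meet at the point where $X={\rm span}(u_k,v_l)$.

The existence of a zero now follows from an argument of Borsuk–Ulam type. For $0\le i,j\le n$, let $A_i$ and $B_j$ be obtained by reversing the first $i$ eigenvalues of $A$ and the first $j$ of $B$. Let $\Sigma_{ij}$ and $F_{ij}$ belong to this pair, and suppose that no $F_{ij}$ has a zero. Each $F_{ij}$ then has a continuous argument $\varphi_{ij}$ on $\Sigma_{ij}$. Write $\varphi_{ij}(k,l)$ for its value at $\Lambda_k\cap\Lambda_l'$. The differences
$$\varphi_{ij}(i,l)-\varphi_{i-1,j}(i,l),\qquad \varphi_{ij}(k,j)-\varphi_{i,j-1}(k,j)\tag{9}$$
are multiples of $2\pi$, independent of $l$ and of $k$ respectively.

Attach these differences to the edges of the square grid of indices $(i,j)$. Their sum around the cell with opposite corners $(i-1,j-1)$ and $(i,j)$ is zero, because all four can be evaluated at $(k,l)=(i,j)$. Adding suitable multiples of $2\pi$ to the $\varphi_{ij}$, we may therefore make all of (9) vanish.

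Since $A_n=-A_0$, changing the signs of $\zeta_0$ and $\zeta_2$ identifies $\Sigma_{nj}$ with $\Sigma_{0j}$. This preserves $X$ and $L$, and sends $F$ to $-\bar F$. Hence $\varphi_{nj}+\varphi_{0j}$ is a constant odd multiple of $\pi$, and it is independent of $j$ because (9) vanishes. Similarly $B_n=-B_0$ sends $F$ to $\bar F$, so $\varphi_{in}+\varphi_{i0}$ is an even multiple of $\pi$, independent of $i$.

The sum $\varphi_{00}+\varphi_{n0}+\varphi_{0n}+\varphi_{nn}$, evaluated at $(k,l)=(1,1)$, is then both an odd and an even multiple of $2\pi$. This contradiction proves that (6) and (7) form a WB texture, so that
$$Z(n)\ge N+1\qquad(n\ge5).\tag{10}$$

We next show that the excess grows linearly with $n$. The construction uses the following step twice. Let $H$ be Hermitian on a space of dimension $s+2$, with distinct eigenvalues $\theta_k$ and eigenvectors $f_k$. Let $b=\sum b_kf_k$ with all $b_k\ne0$. For real $\alpha$ put
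$$g(\alpha)=\sum_kb_k\prod_{k'\ne k}(\theta_{k'}-\alpha)\,f_k,\qquad W(\alpha)=\{b,g(\alpha)\}^\perp .\tag{11}$$
The vectors $b$ and $g$ are independent, so $W$ is a continuous family of $s$-dimensional subspaces, with $W(\theta_k)=\{b,f_k\}^\perp$. Moreover $(H-\alpha)g$ is a multiple of $b$.

Take an orthonormal basis consisting of $g/|g|$, a second vector of $W^\perp$, and any basis of $W$. In it we have $2s$ zeros: the entries of $H$ joining $g$ to $W$, and the components of $b$ along $W$.

Start from the basis with $A$ diagonal, and set aside two basis vectors $e,e'$. Let $E$ be spanned by $r$ of the others. Call $E$ *good* if the compression of $B$ to $E$ has at least five positive and five negative eigenvalues. We claim that, for good $E$, a choice of the up quark signs in $E$ and a rotation within $E$ give one more zero. The new zeros have a fixed pattern and involve only entries within $E$ or joining $E$ to $e,e'$.

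Let $b,b'$ be the projections of $Be,Be'$ on $E$. By closedness, we may take the masses distinct and the components of $b$ nonzero. Apply (11) to $A|_E$ and $b$, starting with all signs in $E$ positive. Move $\alpha$ to the first eigenvalue, and then reverse the signs of both that eigenvalue and $\alpha$. At that moment neither $W$ nor the compression of $A$ to $W$ changes.

Repeating this for each eigenvalue gives a continuous semialgebraic path $W(t)$, $0\le t\le1$. The matrix $A$ is positive definite on $W(0)$ and negative definite on $W(1)$.

By interlacing, the compression of $B$ to $W(t)$ has at least three eigenvalues of each sign. We may assume that, for all $t$, none of its eigenvectors is orthogonal to $b'$. Indeed, for fixed $t$ the contrary has real codimension two in the data $(B|_E,b')$, and $t$ is a single parameter. In particular, its eigenvalues $\theta_1<\dots<\theta_{r-2}$ are simple.

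Apply (11) to this compression on the span of the eigenvectors numbered $j,\dots,j+3$, using the projection of $b'$, and move $\alpha$ from $\theta_{j+3}$ to $\theta_j$. The resulting plane starts as the part of ${\rm span}(f_j,f_{j+1},f_{j+2})$ orthogonal to $b'$. It ends as the corresponding part of ${\rm span}(f_{j+1},f_{j+2},f_{j+3})$. Joining these motions for $j=1,\dots,r-5$ gives a continuous family of planes $L(t,t')\subset W(t)$ on the unit square.

The function ${\rm tr}_LA$ is positive at $t=0$ and negative at $t=1$. The function ${\rm tr}_LB$ is negative at $t'=0$ and positive at $t'=1$. By the Poincaré–Miranda theorem [10], two continuous functions with these boundary signs have a common zero. So (5) holds for some $(t,t')$.

At that point the zeros are as follows. The first use of (11) gives $2(r-2)$. The matrix $B$ is diagonal on $W$ outside a $4\times4$ block, which gives $\binom{r-2}2-6$. The second use of (11) gives four, and (5) gives four more. Their total is
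$$2(r-2)+\binom{r-2}2-6+4+4=\binom r2+1 .$$
They replace the $\binom r2$ zeros of the diagonal matrix $A|_E$, and the other zeros of $A$ are untouched. This proves the claim. Disjoint good blocks can be treated independently.

To obtain many good blocks, choose the down quark signs $\epsilon_l$ independently and uniformly at random. The compression of $B$ to $E$ is $M=\sum_l\epsilon_ly_ly_l^\dagger$, where the vectors $y_l$ span $E$. Its numbers $n_\pm$ of positive and negative eigenvalues are unchanged by an invertible linear map of the $y_l$. We may thus use Lewis's normalization [11],
$$\sum_l|y_l|^2\,y_ly_l^\dagger=1 .$$
It is obtained by minimizing $\sum|Ty_l|^4$ over $|\det T|=1$ and then rescaling. It gives
$$\langle{\rm tr}M^2\rangle=\langle({\rm tr}M)^2\rangle=r,\qquad \langle{\rm tr}M^4\rangle\le3r .$$
For the last bound, two pairings of the signs contribute $r$ each. The crossed pairing contributes at most $r$, since $|y_l^\dagger y_m|^4\le|y_l|^2|y_m|^2|y_l^\dagger y_m|^2$.

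Following the fourth moment method [12], consider
$$\frac{x(x+\sqrt2)^2(2\sqrt2-x)}{20}=\frac{4\sqrt2\,x+6x^2-x^4}{20}.$$
This is nonpositive for $x\le0$, and its maximum is $(9+6\sqrt3)/20<1$. Summing it over the eigenvalues of $M$ and of $-M$ bounds $\nu=\min(n_+,n_-)$ from below:
$$20\,\nu\ge6\,{\rm tr}M^2-{\rm tr}M^4-4\sqrt2\,|{\rm tr}M|,\qquad \langle\nu\rangle\ge\frac{3r-\sqrt{32r}}{20}.$$

For $r=72$ this gives $\langle\nu\rangle\ge42/5$. Since $\nu\le36$, the block is good with probability at least $(42/5-4)/32=11/80$. Some choice of signs therefore makes at least this fraction of $\lfloor(n-2)/72\rfloor$ disjoint blocks good. Permuting the good blocks into fixed positions gives a texture independent of the data, whence
$$Z(n)-N\ge\frac{11}{80}\Big\lfloor\frac{n-2}{72}\Big\rfloor\ge\frac{11(n-73)}{5760}.$$
The right side exceeds $n/600$ for $n\ge600$. Together with (10), this proves the lower bound in (3).

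We turn to the upper bounds, which come from strongly hierarchical masses. Put $m_k(\tau)=\exp(-\tau^k)$, so that $m_1\gg m_2\gg\dots$ as $\tau\to\infty$. The ratio of two different monomials in these masses tends to $0$ or $\infty$. The eigenvectors of a mass matrix, ordered by decreasing mass, define a point of the flag manifold, whose real dimension is $2N$.

Let $P$ be a linear space of Hermitian matrices. Consider sequences in $P$, with $\tau\to\infty$, whose masses equal $m_k(\tau)$ up to bounded factors. Let $Y(P)$ be the set of limits of their flags. Taking the dimension of a set to be the least dimension of a semialgebraic set containing it, we have
$$\dim Y(P)\le\dim P-n .\tag{12}$$

The proof is the argument behind Abhyankar's inequality for valuations. Pass to a subsequence on which the eigenvector matrices converge to $U$. Order the basis so that the leading principal minors of $U$ are nonzero. By the Cauchy–Binet formula, the leading principal minors $\Delta_k$ of the mass matrix are of order $m_1\cdots m_k$.

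Replace the last row of $\Delta_k$ by row $i>k$, and divide the resulting minor by $\Delta_k$. By the same formula, these ratios $\ell_{ik}$ converge to the standard affine coordinates of the limit flag. Any $\dim P-n+1$ of their real and imaginary parts, together with $\Delta_1,\dots,\Delta_n$, are $\dim P+1$ rational functions on $P$. They therefore obey a nonzero polynomial identity.

Divide this identity by its dominant monomial in the $\Delta_k$ and take the limit. One obtains a nonzero polynomial relation among the chosen coordinates of the limit flag. The relation depends only on $P$ and on the ordering of the basis, which proves (12). For symmetric matrices the same proof applies to the flag of $U_q$, with complex dimensions throughout.

Apply a WB texture $(P_u,P_d)$ to these masses with $V$ fixed. In the limit, $V=U_u^\dagger U_d$ with flags in $Y(P_u)$ and $Y(P_d)$. Both sets are invariant under rephasing of the basis, and a common rephasing leaves $V$ unchanged. Invariant subsets $Y_u,Y_d$ therefore produce a set of matrices $V$ of dimension at most $\dim Y_u+\dim Y_d+n$. This can reach $n^2$ only if
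$${\rm codim}\,Y_u+{\rm codim}\,Y_d\le2N .\tag{13}$$

For a symmetric matrix with $z$ zeros, (12) gives real codimension at least $2z$. Thus (13) allows at most $N$ zeros in all. A diagonal $M_u$ attains this number, and (4) follows.

For a Hermitian matrix with $o$ off-diagonal and $d$ diagonal zeros, (12) gives codimension at least $2o+d$. The limit $x$ of the heaviest eigenvector satisfies $x_ix_j=0$ at every zero $(ij)$. Hence $d\le n-1$, and equality forces $x$ to be a basis vector.

If $x$ is a basis vector in both sectors, one entry of $V$ has modulus $0$ or $1$, which is not generic. The two matrices therefore have at most $2n-3$ diagonal zeros in all. By (13) they have at most $N+(2n-3)/2$ zeros, which proves the upper bound in (3).

To prove (2) we need a sharper estimate for a single matrix with $z=o+d$ zeros. Let $G$ be the graph of its allowed off-diagonal entries, and $\gamma$ the number of independent cycles of $G$. Rephasing makes the entries on a spanning forest real. This defines a subspace $P^0$, and by (12)
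$$\dim Y(P^0)\le N-z+\gamma .\tag{14}$$
The set $Y(P)$ is the union of the rephasing orbits through $Y(P^0)$.

The set $Y(P^0)$ is invariant under the positive diagonal rescalings $M\to DMD$. These act by $\ell_{ik}\to D_i\ell_{ik}/D_k$, so their orbits have the same dimension as the rephasing orbits. If $G$ is a forest, this dimension is at most $N-z$ by (14), and therefore ${\rm codim}\,Y(P)\ge2z$.

For $n\le3$ the only other graph is the triangle. There $z=d$, and the conditions $x_i=0$ give the same bound. By (13), equation (2) holds for $n\le3$.

For $n=4$ we claim that the part of $Y(P)$ on which $x$ is not a basis vector has codimension at least $2z$, and that the remaining part has codimension at least $2z-1$. The claim is already proved if $d=0$ or if $G$ is a forest.

If $G$ is a triangle and an isolated vertex, one eigenvector is a basis vector. The heaviest eigenvector of the $3\times3$ block vanishes at each diagonal zero in the limit. The codimension is then at least $6+2d=2z$. We are left with $d\ge1$ and $o\le2$.

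Let $x,y,v,w$ now denote the eigenvectors in order of decreasing mass, with eigenvalues $\lambda_1,\dots,\lambda_4$. Let $I$ be the set of indices at which the limit of $x$ vanishes. Every zero has an index in $I$, and specifying $I$ costs codimension $2|I|$. The following four facts hold in the limit.

(a) If $M_{jk}=M_{ij}=0$ with $k\notin I$ and $i\in I$, possibly $i=j$, then $y_iy_j=0$. Indeed, the first zero gives $x_j=O(\lambda_2/\lambda_1)$, and the second then gives $\lambda_2y_i\bar y_j=o(\lambda_2)$.

(b) If $M_{ii}=M_{jj}=M_{ij}=0$, then $y_iv_j-y_jv_i=0$. To see this, take an orthonormal basis $f,f'$ of ${\rm span}(e_i,e_j)$ with $f\perp x$ before the limit. From $f^\dagger Mf=0$ we get $y^\dagger f\to0$. If also $v^\dagger f\to0$, we are done. Otherwise $y^\dagger f$ is of exact order $|\lambda_3/\lambda_2|^{1/2}$, and $f'^\dagger Mf=0$ gives $y^\dagger f'\to0$.

(c) If $M_{jk}=M_{jl}=0$ with distinct $k,l\notin I$, then $y_j\,(y^\dagger f)=0$, where $f$ is a unit vector of ${\rm span}(e_k,e_l)$ orthogonal to $x$. This is the leading term of $f^\dagger Me_j=0$.

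(d) If $M_{ii}=0$ and $Me_i\propto e_j$, then $v_i=0$ or $e_j\in{\rm span}(x,y)$. Indeed, if $v_i\not\to0$, the equation $M_{ii}=0$ makes $|\lambda_1x_i|+|\lambda_2y_i|$ at least of order $|\lambda_2\lambda_3|^{1/2}\gg|\lambda_3|$. The $x$ and $y$ components then dominate $Me_i$.

For fixed $x$, write $(y,v,w)$ as a $3\times3$ unitary matrix, using an orthonormal basis of $x^\perp$ that includes the $e_i$ with $i\in I$. One vanishing entry of this matrix costs codimension two. Two vanishing entries cost four, since they force an entry of modulus one. The relation in (b) is the vanishing of the complementary entry, in the column $w$.

Suppose first that $d=|I|$. By (a) and (b), each off-diagonal zero makes an entry vanish. Two zeros give different entries unless they are $(ik),(il)$ with $k,l\notin I$. In that case $y_i=0$, and (d) either gives $v_i=0$ or determines $y$ from $x$ up to a phase, which also costs four. The total codimension is at least $2d+2o=2z$.

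Suppose next that $d<|I|$. There is nothing to prove if $z\le|I|$, so we take $o=2$ and $d=|I|-1$. There are two cases.

If $I=\{i,j\}$ with $M_{ii}=0$, we need one vanishing entry. When the zeros are $(jk),(jl)$ with $k,l\notin I$, it is supplied by (c). In all other cases it is supplied by (a).

If $|I|=3$, then $x$ is a basis vector, $z=4$ and $\gamma=1$. The rephasing orbits have dimension at most two, so (14) bounds the dimension by $3+2$. The codimension is at least $7=2z-1$, which completes the proof of the claim.

For generic $V$, the vector $x$ is not a basis vector in both sectors. A four generation texture with seven or more zeros would thus have total codimension at least $13>12$, contrary to (13). Hence $Z(4)=6$, and (2) is proved. Table 1 collects the results.

| $n$ | One matrix diagonal | Hermitian maximum | Symmetric maximum |
|---|---|---|---|
| 3 | 3 | 3 | 3 |
| 4 | 6 | 6 | 6 |
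| 5 | 10 | between 11 and 13 | 10 |
| $n\ge5$ | $N$ | between $N+\lceil n/600\rceil$ and $N+n-2$ | $N$ |

*Table 1: The number of zeros that can be obtained for all masses and mixings.*

In summary, the limit of three WB zeros extends to $n(n-1)/2$ for symmetric matrices of any size, but for Hermitian matrices it extends exactly up to four generations. From five generations on, the freedom in the signs of the masses yields additional zeros that restrict neither masses nor mixings, and their maximal number grows linearly with $n$. The exact value of $Z(n)$ for $n\ge5$ remains open, and we have not tried to optimize the constant $1/600$.
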